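\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\title[Infinitely many real forms: an elementary proof]{Rational surfaces with infinitely many real forms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Oguiso and Yu showed that a certain blow-up of $\P^1\times\P^1$ at seventeen points has infinitely many real forms when its two parameters are generic. We give a short proof of this theorem, based on two explicit involutions and a counting argument in the Picard lattice. The proof uses no K3 surface and removes the genericity assumptions.
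\end{abstract}

\maketitle

\section{Introduction}

Varieties are complex and projective unless stated otherwise. A \emph{real form} of a variety $V$ is an $\R$-scheme whose complexification is isomorphic to $V$. By Galois descent, every antiregular involution $\sigma$ of $V$ defines a real form, and the forms defined by $(V,\sigma)$ and $(V',\sigma')$ are isomorphic over $\R$ if and only if $g\circ\sigma=\sigma'\circ g$ for some isomorphism $g:V\to V'$ (see \cite[Chapter III, \S1]{Se02}).

\medskip

The question whether a smooth projective rational surface can have infinitely many real forms goes back to Kharlamov \cite{Kh02}. After the examples of Lesieutre \cite{Le18} in dimension six and of Dinh and Oguiso \cite{DO19} among blow-ups of K3 surfaces, it was answered affirmatively by Dinh, Oguiso and Yu \cite{DOY23}. Our purpose is to give an elementary proof of their theorem.

\medskip

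We first describe the surfaces. Let $A,B\subset\R$ be sets with three elements each, let $(x,y)$ be the affine coordinates of $\P^1\times\P^1$, and let
$$T\to\P^1\times\P^1$$
be the blow-up of the sixteen points of the grid $(A\cup\{\infty\})\times(B\cup\{\infty\})$. Let $C\subset T$ be the exceptional curve over $(\infty,\infty)$. The function $y/x$ restricts to a coordinate $t$ on $C$. The points $t=0$ and $t=\infty$ are those where $C$ meets the proper transforms of the lines $x=\infty$ and $y=\infty$. For $t\in\R^\times$, let
$$X_t\to T$$
be the blow-up of the point of $C$ with coordinate $t$.

\begin{theorem}\label{Main}
For all $A$ and $B$ as above and every $t\in\R^\times$, the smooth projective rational surface $X_t$ has infinitely many mutually non-isomorphic real forms.
\end{theorem}

This contains \cite[Theorem 1.1]{DOY23}. There $A=\{0,1,2\}$ and $B=\{0,1,\lambda\}$, the elliptic curves branched over $A\cup\{\infty\}$ and $B\cup\{\infty\}$ are assumed to be non-isogenous, and $t$ has to avoid $0$, $\infty$ and a further countable set. In Theorem \ref{Main} one may take $A=B=\{0,1,2\}$ and $t=1$, which gives an explicit example defined over $\Q$.

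\medskip

The proof in \cite{DOY23}, the only one known to us, takes place on a Kummer surface which doubly covers $T$. Together with the results it quotes from \cite{Og89} and \cite{DO19}, it uses the Torelli theorem, Kodaira's theory of elliptic fibrations, Nikulin's theorem on symplectic involutions and the finiteness of the canonical representation. We need none of these, nor any comparison of $\Aut(X_t)$ with $\Aut(T)$. Instead we let $t$ vary. A single involution of $T$ gives one real form $Y_t$ of each $X_t$, and a count shows that each isomorphism class over $\R$ contains only finitely many of the $Y_t$. Over $\C$, on the other hand, $X_t\simeq X_{\mu t}$ for a constant $0<\mu<1$. The theorem follows.

\medskip

Several ideas come from earlier work. The construction of the surfaces is that of \cite{DOY23}, and Lemma \ref{rigid} adapts an argument of \cite[Section 3]{DOY23}. Producing real forms from an involution and a scaling automorphism is the method of \cite{Le18} and \cite{DO19}. A fixed curve of positive self-intersection is used to control conjugacies in \cite{DO19} and \cite{DOY23}. Our two involutions are given by the classical formulas for translation by a $2$-torsion point, applied to the pencil which underlies the fibration of type $\mathcal J_6$ in \cite{Og89} and \cite[\S2.4]{KS08}. The recent paper \cite{DOYZ26} also varies the centre of a blow-up of $T$, along a different curve and using the Kummer surface, to obtain an automorphism group which is not finitely generated.

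\medskip

Section \ref{sect2} constructs the automorphisms of $T$ that we need, and Section \ref{sect3} contains the count and the proof of Theorem \ref{Main}.

\section{Preliminaries}\label{sect2}

Besides the adjunction formula and the Hodge index theorem, we use two standard facts about smooth projective surfaces. First, the fixed locus of a biregular involution is smooth, so that its irreducible components are smooth and pairwise disjoint. Second, if the inverse of a birational map $g$ is undefined at a point, then $g$ contracts a curve to that point \cite[Lemma II.10]{Be96}.

\medskip

Let $D\subset T$ be the sum of the proper transforms of the eight lines of the grid. These curves are disjoint, so $D$ is smooth. Consider the rational bicanonical form
$$\Omega:=\frac{(dx\wedge dy)^{2}}{\prod_{a\in A}(x-a)\prod_{p\in B}(y-p)}.$$
On $\P^1\times\P^1$, it has simple poles along the eight lines and no other zeros or poles. Near a grid point it is a unit times $(du\wedge dv)^2/(uv)$, which becomes $(dt\wedge dv)^2/t$ in the chart $u=tv$ of the blow-up. So it has order zero along each exceptional curve, and on $T$ we get
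\begin{equation}\label{divisor}
\operatorname{div}(\Omega)=-D,\qquad -2K_T\sim D.
\end{equation}

The first lemma is the counterpart for $T$ of the fact that birational self-maps of a K3 surface are biregular.

\begin{lemma}\label{regular}
A birational involution $g$ of $T$ with $g^*\Omega=\Omega$ is an automorphism.
\end{lemma}

\begin{proof}
Otherwise $g=g^{-1}$ contracts an irreducible curve $R$ to a point. As $D$ is smooth, there are local coordinates $(\xi,\eta)$ centred at this point such that $\Omega=h\,(d\xi\wedge d\eta)^2/\eta$ with $h$ regular. Let $k,l\ge1$ be the orders of $g^*\xi$ and $g^*\eta$ along $R$. Then $g^*(d\xi\wedge d\eta)$ has order at least $k+l-1$ along $R$. Hence $\Omega=g^*\Omega$ has order at least $2(k+l-1)-l>0$ along $R$, contradicting \eqref{divisor}.
\end{proof}

Translating $x$ and $y$ by real constants changes neither $\Omega$, nor the real structure of $T$, nor the coordinate $t$ on $C$. We may therefore take any point of $A\times B$ as the origin and write
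$$A=\{0,a,b\},\qquad B=\{0,p,q\}.$$
Set
$$z:=\frac{x-a}{x-b},\qquad w:=xy,\qquad \alpha:=\frac{w-ap}{w-bp},\qquad \beta:=\frac{w-aq}{w-bq}.$$
Then $\C(T)=\C(z,w)$. On a general member of the pencil $w=\text{const}$, the lines $x=a$, $x=b$, $y=p$, $y=q$ cut out the four distinct points $z=0,\infty,\alpha,\beta$. We exchange these points in pairs, in two ways:
\begin{equation}\label{involutions}
\tau(z,w):=\Big(\frac{\alpha\beta}{z},\,w\Big),\qquad
\rho(z,w):=\Big(\beta\,\frac{z-\alpha}{z-\beta},\,w\Big).
\end{equation}
These are birational involutions of $T$ defined over $\R$.

\begin{lemma}\label{taurho}
The maps $\tau$ and $\rho$ have the following properties.
\begin{enumerate}
\item They are automorphisms of $T$.
\item They preserve $C$ and act on it by
$$\tau(t)=t,\qquad \rho(t)=\frac{\kappa^2}{t},\qquad\text{where }\ \kappa:=\frac{q-p}{b-a}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
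(1) From the definitions,
\begin{equation}\label{differences}
dz=\frac{(a-b)\,dx}{(x-b)^2},\quad
z-\alpha=\frac{(b-a)\,x\,(y-p)}{(x-b)(w-bp)},\quad
z-\beta=\frac{(b-a)\,x\,(y-q)}{(x-b)(w-bq)}.
\end{equation}
Since $dx\wedge dw=x\,dx\wedge dy$, this gives
$$\Omega=\frac{(dz\wedge dw)^2}{w(w-bp)(w-bq)\,F(z)},\qquad F(z):=z(z-\alpha)(z-\beta).$$
By Lemma \ref{regular}, it is enough to check that $F(\phi(z))=\phi'(z)^2F(z)$ for the two M\"obius transformations $\phi$ of $z$ in \eqref{involutions}. For $\tau$ and $\rho$ respectively, both sides are equal to
$$\frac{\alpha^2\beta^2(z-\alpha)(z-\beta)}{z^3}\qquad\text{and}\qquad
\frac{\beta^2(\beta-\alpha)^2\,z(z-\alpha)}{(z-\beta)^3}.$$

\smallskip

(2) Put $u=1/x$ and $v=1/y$, so that $t=u/v$ and $1/w=uv$. We compute in the local ring of $\P^1\times\P^1$ at $(\infty,\infty)$, modulo $(u,v)^2$. There $\alpha\equiv\beta\equiv1$ and $z\equiv1+(b-a)u$. Using \eqref{differences} for $\rho$, we get
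$$\tau^*z\equiv 1-(b-a)u,\qquad
\rho^*z=\frac{w-aq}{w-bp}\cdot\frac{y-p}{y-q}\equiv1+(q-p)v.$$
As $u=(z-1)/(bz-a)$, it follows that $\tau^*u\equiv-u$ and $\rho^*u\equiv\kappa v$. Moreover, both maps preserve $uv$. Thus, for $t\in\C^\times$, they send the arc $(u,v)=(t\varepsilon,\varepsilon)$ to the arcs
$$(-t\varepsilon,-\varepsilon)+O(\varepsilon^2)\qquad\text{and}\qquad
(\kappa\varepsilon,\kappa^{-1}t\varepsilon)+O(\varepsilon^2).$$
As $\varepsilon\to0$, these three arcs tend in $T$ to the points $t$, $t$ and $\kappa^2/t$ of $C$.
\end{proof}

From now on, the origin is placed at the smallest element of $A$ and the middle element of $B$. Thus $\tau$ and $\rho$ are defined with
$$0<a<b,\qquad p<0<q.$$

\begin{lemma}\label{key}
The following statements hold.
\begin{enumerate}
\item Some $f\in\Aut(T)$ preserves $C$ and acts on it by $t\mapsto\mu t$, with $0<\mu<1$.
\item The involution $\tau$ fixes pointwise an irreducible curve $\Sigma$ with $\Sigma^2>0$ and $\Sigma\cap C=\emptyset$.
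\end{enumerate}
\end{lemma}

\begin{proof}
(1) Moving the origin of the $x$-line to $a$ turns $A$ into $\{0,-a,b-a\}$. For this origin, Lemma \ref{taurho} gives an automorphism $\tilde\rho$ acting on $C$ by $t\mapsto\tilde\kappa^2/t$, where $\tilde\kappa=(q-p)/b$. Take $f:=\tilde\rho\circ\rho$. Then $\mu=(\tilde\kappa/\kappa)^2=(1-a/b)^2$.

\smallskip

(2) By \eqref{involutions}, $\tau$ fixes pointwise the proper transform $\Sigma\subset T$ of the curve
$$z^2=\alpha\beta=\frac{(w-ap)(w-aq)}{(w-bp)(w-bq)}.$$
This is a double cover of the $w$-line with the four distinct branch points $bp<ap<aq<bq$, so it is irreducible of geometric genus one. As $\Sigma$ and $C$ are distinct components of the fixed locus of $\tau$, the curve $\Sigma$ is smooth and disjoint from $C$.

The point $(x,y)=((a+b)/2,\infty)$ is not a grid point, and $(z+1,1/w)$ are local coordinates of $T$ centred at it. It lies on $D$, and the equation above shows that it lies on $\Sigma$. Hence $D\cdot\Sigma>0$. By adjunction and \eqref{divisor},
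$$\Sigma^2=-K_T\cdot\Sigma=\tfrac12\,D\cdot\Sigma>0,$$
as required.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sect3}

For every $t\in\R^\times$, we identify $\Pic(X_t)$ with the same lattice
$$\Lambda:=\Pic(T)\oplus\Z e,$$
where $e$ is the class of the exceptional curve of $X_t\to T$. An isomorphism $g:X_s\to X_t$ then induces an isometry $g_*$ of $\Lambda$. Since all the blown-up points are real, the complex conjugation of $\P^1\times\P^1$ lifts to an antiregular involution $c_t$ of $X_t$.

\begin{lemma}\label{rigid}
Let $s,t\in\R^\times$ and let $g:X_s\to X_t$ be an isomorphism.
\begin{enumerate}
\item If $g_*=\id_\Lambda$, then $s=t$ and $g$ is the identity.
\item In all cases, $g\circ c_s=c_t\circ g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A class of negative square contains at most one irreducible curve. So $g$ maps the exceptional curve of $X_s\to T$ onto that of $X_t\to T$, and descends to an automorphism of $T$ which sends $s\in C$ to $t\in C$ and is trivial on $\Pic(T)$. For the same reason, it descends further to an automorphism of $\P^1\times\P^1$ which preserves each ruling and fixes the sixteen grid points. Such an automorphism is the identity.

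\smallskip

(2) The Picard groups of $X_s$ and $X_t$ are generated by curves defined over $\R$, so $c_s$ and $c_t$ preserve every divisor class. Now apply (1) to the automorphism $g^{-1}\circ c_t\circ g\circ c_s$ of $X_s$.
\end{proof}

The involution $\tau$ is defined over $\R$ and fixes $C$ pointwise. It therefore lifts to an involution $\tau_t$ of $X_t$ which commutes with $c_t$. Let $Y_t$ be the real form of $X_t$ defined by the antiregular involution $c_t\circ\tau_t$. Theorem \ref{Main} is a consequence of the following statement about this family.

\begin{theorem}\label{finite}
For each $s\in\R^\times$, there are only finitely many $t\in\R^\times$ such that $Y_t$ is isomorphic to $Y_s$ over $\R$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main}, assuming Theorem \ref{finite}]
By Lemma \ref{key}(1), $f^n$ lifts to an isomorphism $X_t\simeq X_{\mu^nt}$ for every $n\in\Z$. Hence every $Y_{\mu^nt}$ is a real form of $X_t$. The numbers $\mu^nt$ are pairwise distinct, so these forms fall into infinitely many isomorphism classes by Theorem \ref{finite}.
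\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Since $\Sigma$ is disjoint from $C$, its preimage in $X_t$ is an irreducible curve $\Sigma_t$ whose class $[\Sigma]\in\Lambda$ has positive square and does not depend on $t$. By the Hodge index theorem, the lattice $[\Sigma]^\perp$ is negative definite. The group $W$ of isometries of $\Lambda$ fixing $[\Sigma]$ acts faithfully on this lattice, so $W$ is finite.

For each $t$ with $Y_t\simeq Y_s$, choose an isomorphism $g_t:X_s\to X_t$ such that
$$g_t\circ c_s\circ\tau_s=c_t\circ\tau_t\circ g_t.$$
By Lemma \ref{rigid}(2), we have $g_t\circ\tau_s=\tau_t\circ g_t$. Thus $g_t(\Sigma_s)$ and $\Sigma_t$ are both components of the fixed locus of $\tau_t$, and so they are equal or disjoint. They cannot be disjoint, because $g_t(\Sigma_s)$ has positive square and $[\Sigma]^\perp$ is negative definite. Hence $(g_t)_*\in W$.

If $(g_t)_*=(g_{t'})_*$, then Lemma \ref{rigid}(1) applied to $g_{t'}\circ g_t^{-1}$ gives $t=t'$. So there are at most $|W|$ values of $t$ with $Y_t\simeq Y_s$.
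\end{proof}

\begin{remark}
The main result of \cite{DOY23} is also stated there in terms of conjugacy classes of involutions, and we obtain the corresponding statement for $\tau$. As a real form of $X_t$, the surface $Y_{\mu^nt}$ is defined by $c_t$ composed with the lift of $f^{-n}\circ\tau\circ f^n$. By Lemma \ref{rigid}(2), conjugate involutions define isomorphic forms. Hence these lifts represent infinitely many conjugacy classes in $\Aut(X_t)$, for every $t\in\R^\times$.
\end{remark}

\end{document}
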